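\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,textcomp}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ha}{\operatorname{H}_a}
\newcommand{\Hb}{\operatorname{H}_b}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\PQQ}{Property-$G(\mathcal{Q}_1,\mathcal{Q}_2)$}
\newcommand{\PQ}{Property-$G(\mathcal{Q})$}
\newcommand{\half}{2\textonehalf-property}

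\begin{document}
\title{\textbf{Boundary Cross-Ratios and Uniform Stability\\ of Higher Rank Lattices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One of the more recent rigidity theorems for higher rank lattices is due to Glebsky, Lubotzky, Monod and Rangarajan. Under a hypothesis on parabolic subgroups, they show that a finite-dimensional unitary almost-representation of such a lattice is close to a representation, uniformly in the dimension and in the choice of a submultiplicative norm. They deduce this from the vanishing of a second asymptotic cohomology group. We give a short proof of both statements. An approximate $2$-cocycle is averaged to a function of two points of the Furstenberg boundary, and a quantitative Mautner lemma shows that the cross-ratio of this function is small. The constants do not depend on the lattice, and the argument applies whenever all simple factors have rank at least two and none is of Hermitian type.
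\end{abstract}

\section*{Introduction}
Let $K_1,\dots,K_k$ be local fields, let $\GG_i$ be a connected, isotropic, almost $K_i$-simple group, and let $\Gamma$ be a lattice in the semisimple group $G=\prod_i\GG_i(K_i)$. When the factors have rank at least two, the work of Margulis \cite{Mar} describes the finite-dimensional unitary representations of $\Gamma$. This paper concerns the theorem of \cite{GLMR} that nothing essentially new appears if the multiplication law is only required to hold up to a uniformly small error. Our purpose is to give a direct proof of it.

\subsection*{Almost-Representations and Stability}
Let $\mathfrak U$ be the family of all groups $U(n)$, each with any unitarily bi-invariant submultiplicative norm on $M_n(\C)$. The operator norm and the Schatten norms are examples. The \emph{defect} of a map $\phi:\Gamma\to U(n)$ is $\sup_{\gamma,\gamma'}\|\phi(\gamma\gamma')-\phi(\gamma)\phi(\gamma')\|$. The group $\Gamma$ is \emph{uniformly $\mathfrak U$-stable with a linear estimate} if there are $\epsilon_0,M>0$ such that every map of defect $\epsilon\le\epsilon_0$ into a member of $\mathfrak U$ is uniformly within $M\epsilon$ of a homomorphism.

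For the operator norm, stability was proved by Kazhdan \cite{Kaz} for amenable groups. Burger, Ozawa and Thom \cite{BOT} proved it for $SL_n$, $n\ge3$, over rings of $S$-integers in number fields. Their proof uses elementary matrices and so does not extend to cocompact lattices. The theorems of Burger and Monod \cite{BM99,BM02} on second bounded cohomology do apply to all lattices, but they concern exact cocycles for exact representations.

Asymptotic cohomology was introduced in \cite{GLMR} to bridge this gap. We recall its definition in inhomogeneous form \cite[\S4.2]{GLMR}. An \emph{$\epsilon$-action} of $\Gamma$ on a real normed space $W$ is a map $\pi$ from $\Gamma$ to the linear isometries of $W$ such that $\|\pi(\gamma\gamma')-\pi(\gamma)\pi(\gamma')\|\le\epsilon$ for all $\gamma,\gamma'$. For $c\in\ell^\infty(\Gamma^j,W)$ put
\[
\delta c(\gamma_0,\dots,\gamma_j)=\pi(\gamma_0)c(\gamma_1,\dots,\gamma_j)+\sum_{i=1}^{j}(-1)^i c(\dots,\gamma_{i-1}\gamma_i,\dots)+(-1)^{j+1}c(\gamma_0,\dots,\gamma_{j-1}).
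\]
If $\phi:\Gamma\to U(n)$ has defect $\epsilon$, then $\Ad\phi$ is a $2\epsilon$-action on the space $\mathfrak u(n)$ of skew-Hermitian matrices. Now let $\phi_n:\Gamma\to U(k_n)$ have defects tending to $0$ along a non-principal ultrafilter $\U$, and let $\W$ denote the ultraproduct of the spaces $\mathfrak u(k_n)$ with the maps $\Ad\phi_n$. Take the bounded sequences of cochains $c_n\in\ell^\infty(\Gamma^j,\mathfrak u(k_n))$, modulo those with $\lim_\U\|c_n\|=0$. They form a complex under $\delta$, and its cohomology is $\Ha^\bullet(\Gamma,\W)$.

\section*{Main Results and Methods}
Write $\hG=\prod_i\widehat{\GG}_i(K_i)$, where $\widehat{\GG}_i$ is the algebraic simply connected cover of $\GG_i$. Parabolic subgroups will always be taken in $\hG$. The first two of the following definitions are from \cite{GLMR}.
\begin{itemize}
\item A locally compact group $Q$ has the \textbf{\half} if its continuous bounded cohomology $\Hb^j(Q,\R)$ is zero for $j=2$ and Hausdorff for $j=3$.
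\item The group $G$ has \textbf{\PQQ} if $\hG$ is boundedly generated by two parabolic subgroups which contain a common minimal parabolic, are proper in every factor, and have the \half.
\item If any finite number of such subgroups is allowed, we speak of \textbf{\PQ}.
\end{itemize}
The vanishing theorem of \cite[\S6.2]{GLMR} is proved for $G=\hG$, and other groups are treated there by passing to $\hG$. Remark~\ref{rem-hermitian} shows that the hypothesis does have to be placed on $\hG$.

\begin{theorem}[\cite{GLMR}]\label{main}
If $G$ has \PQQ\ and $\Gamma$ is a lattice in $G$, then $\Ha^2(\Gamma,\W)=0$ for every $\W$ as above, and $\Gamma$ is uniformly $\mathfrak U$-stable with a linear estimate.
\end{theorem}

We obtain this from an inequality for a single cochain.

\begin{theorem}\label{estimate}
If $G$ has \PQ, there is a constant $C=C(G)$ with the following property. Let $\Gamma$ be a lattice in $G$, with an $\epsilon$-action on a finite-dimensional real normed space $W$. Then for every $c\in\ell^\infty(\Gamma^2,W)$ there is $b\in\ell^\infty(\Gamma,W)$ such that
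\[
\|b\|\le5\|c\|\qquad\text{and}\qquad\|c-\delta b\|\le C\bigl(\|\delta c\|+\epsilon\|c\|\bigr).
\]
\end{theorem}

The proof takes place on the Furstenberg boundary $B$ and has three steps.
\begin{itemize}
\item \textbf{Averaging.} Two averages turn $c$ into a function $f(\xi,\eta)$ on $B^2$ whose \emph{cross-ratio}
\[f(\xi,\eta)-f(\xi',\eta)-f(\xi,\eta')+f(\xi',\eta')\]
is almost $\Gamma$-equivariant. It is enough to show that this cross-ratio is small.
\item \textbf{Contraction.} Let $Q$ be a parabolic subgroup, proper in every factor. When $\xi$ and $\xi'$ lie in the same fibre of $B\to\hG/Q$, Mautner's argument shows that the cross-ratio is almost $\hG$-invariant.
\item \textbf{The hypothesis.} The \half\ of $Q$ forces these cross-ratios to be small. Bounded generation then joins any $\xi$ to any $\xi'$ through boundedly many fibres.
\end{itemize}
We do not need the non-standard analysis of \cite{GLMR}, its homological algebra of asymptotic modules, its induction from $\Gamma$ to $G$, or its correction of twisted cocycles over amenable subgroups. The \half\ is used only with scalar coefficients. No result of \cite{GLMR} is assumed, and the outside input to Theorems~\ref{main} and~\ref{estimate} consists of the classical facts in \S\ref{ssec-facts}.

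Several of the ideas are borrowed. The use of the boundary comes from Burger and Monod \cite{BM99,BM02}. Treating one parabolic subgroup at a time and then using generation is the strategy of Monod and Shalom \cite{MS}, which \cite{GLMR} adapts. Lemma~\ref{mautner} is a quantitative form of the relative isometric ergodicity of Bader and Furman \cite[\S2]{BF}, and it replaces the asymptotic Mautner lemma of \cite[\S5.3]{GLMR}. Lemma~\ref{bddgen} appears with a different proof in \cite[\S6.1]{GLMR}. The iteration in \S\ref{sec-stability} is Kazhdan's \cite{Kaz}, and is called defect diminishing in \cite{DGLT,GLMR}. For exact finite-dimensional representations of cocompact lattices, Carrasco and Rodriguez-Hertz \cite{CRH} recently gave a different, dynamical proof of the Burger--Monod theorem.

Allowing more than two parabolic subgroups costs nothing in the proof and makes the hypothesis easier to check. This gives the following by-product, which covers $SL_3(\R)$ and the split real group $G_2$, two cases left open in \cite{GLMR}.

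\begin{corollary}\label{nonhermitian}
The conclusions of Theorem~\ref{main} hold whenever every factor of $G$ has rank at least $2$ and no factor is a real group of Hermitian type.
\end{corollary}

\subsection*{Outline of the Paper}
In \S\ref{sec-prelims} we list the classical facts and prove two elementary lemmas. In \S\ref{sec-stability} we reduce Theorem~\ref{main} to Theorem~\ref{estimate}. The study of cross-ratios in \S\ref{sec-cross} is the core of the argument, and the proof is completed in \S\ref{ssec-proof}. Corollary~\ref{nonhermitian} is proved in \S\ref{ssec-groups}, on which the main theorems do not depend. We close with some comments in \S\ref{sec-conclusions}.

\section{Preliminaries}\label{sec-prelims}
We begin with notation. The norm of $W$ is $|\cdot|$. For a function $F$ on a measure space, $\|F\|$ is the essential supremum of $|F|$, and $\osc F$ is the essential supremum of $|F(y)-F(y')|$ over pairs $(y,y')$. Groups carry their Haar measure class. For $g\in G$ and $x\in\hG$, we write $gx$ for the product of $g$ with the image of $x$ in $G$.

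\subsection{The Boundary and Parabolic Subgroups}\label{ssec-facts}
Fix opposite minimal parabolic subgroups $P,P^-$ of $\hG$, and let $S\le P\cap P^-$ be the maximal split torus. Let $B=\hG/P$ be the space of minimal parabolic subgroups, with base points $\xi_0=P$ and $\eta_0=P^-$. The groups $G$ and $\hG$ act compatibly on $B$ and preserve its natural measure class. A pair in the $\hG$-orbit of $(\xi_0,\eta_0)$ is called \emph{opposite}. Below, $Q$ is a parabolic subgroup containing $P$. For (F1) and (F3), see \cite{BT} and \cite[Chapter~I, \S\S1--2]{Mar}.

\begin{itemize}
\item[(F1)] The opposite pairs form a conull $G$-invariant subset of $B^2$. The orbit $Q\eta_0$ is conull in $B$, and $Q\cap PP^-=P\,(Q\cap P^-)$ is conull in $Q$.

\item[(F2)] Let a locally compact second countable group $H$ act continuously on a locally compact second countable space, preserving a measure class, with a conull orbit $Hy$. Then a Borel set is null if and only if its preimage under $h\mapsto hy$ is null. This is the uniqueness of the invariant measure class on a homogeneous space.

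\item[(F3)] There is a compact set $\Omega$ with $\hG=\Omega S\Omega$ (Cartan decomposition). Let $Q^-\supseteq P^-$ be the parabolic subgroup opposite to $Q$, let $N,N^-$ be the unipotent radicals of $Q,Q^-$, and let $L=Q\cap Q^-$. Then $Q=NL$ and $N\le P$. Some $a\in S$ is central in $L$ and satisfies, as $j\to\infty$,
\[a^{-j}na^{j}\to1\quad(n\in N),\qquad a^{j}na^{-j}\to1\quad(n\in N^-).\]
If $Q$ is proper in every factor, then $N\cup N^-$ generates $\hG$ \cite[I.1.5.4, I.2.3.1]{Mar}.

\item[(F4)] A lattice $\Gamma\le G$ acts amenably on $Y=B$ and on $Y=B^2$ \cite[\S4.3]{Zim}. Hence there is a positive $\Gamma$-equivariant linear map $\mathfrak m:L^\infty(\Gamma\times Y)\to L^\infty(Y)$ which is the identity on functions of the second variable \cite[\S5.3]{Mon01}.

\item[(F5)] The complex $(L^\infty(Q^j),\delta)$, with trivial action on $\R$, computes $\Hb^\bullet(Q,\R)$ and its seminorm \cite[\S\S7.4--7.5]{Mon01}.
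\end{itemize}

\begin{lemma}\label{bddgen}
If $Q$ is proper in every factor, then $N\cup N^-$ boundedly generates $\hG$.
\end{lemma}
\begin{proof}
Let $\ell$ be the word length with respect to $N\cup N^-$. Its balls are $\sigma$-compact, so one of them has an interior point by Baire's theorem. Hence $\ell$ is bounded on compact sets. Also, $\ell$ is invariant under conjugation by $S$. If $w$ represents an element of the Weyl group, it follows that $s\,w(s)^{-1}=(sws^{-1})w^{-1}$ has length at most $2\ell(w)$ for all $s\in S$.

Multiply these elements over the Weyl group, of order $d$ say. That group fixes no non-trivial algebraic character of $S$, so $\prod_w w(s)=1$ and the product is $s^d$. Thus $\ell$ is bounded on the $d$-th powers, which are cocompact in $S$. By the Cartan decomposition, $\ell$ is bounded.
\end{proof}

\subsection{Averaging Approximate Cocycles}
Let $\pi$ be an $\epsilon$-action of $\Gamma$ on a finite-dimensional space $W$, and let $Y=B$ or $B^2$. Then $(\gamma\cdot F)(y)=\pi(\gamma)F(\gamma^{-1}y)$ defines an $\epsilon$-action on $V=L^\infty(Y,W)$. Since $\delta\delta F(\gamma,\gamma')=\gamma\cdot(\gamma'\cdot F)-(\gamma\gamma')\cdot F$, we have
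\begin{equation}\label{dd}
\|\delta\delta F\|\le\epsilon\|F\|\qquad(F\in V).
\end{equation}

\begin{lemma}\label{average}
For $j\in\{1,2\}$ and $z\in\ell^\infty(\Gamma^j,V)$, there is $h\in\ell^\infty(\Gamma^{j-1},V)$ with $\|h\|\le\|z\|$ and $\|z-\delta h\|\le\|\delta z\|$.
\end{lemma}
\begin{proof}
Apply the map of (F4) coordinatewise. It assigns to each bounded $Z:\Gamma\to V$ an element $\mathfrak m_xZ(x)\in V$. This operation commutes with linear maps of $W$ and with linear functionals on $W$. It therefore has norm one, and $\mathfrak m_x\bigl(\gamma\cdot Z(\gamma^{-1}x)\bigr)=\gamma\cdot\mathfrak m_xZ(x)$.

For $j=1$ take $h=-\mathfrak m_xz(x)$, and for $j=2$ take $h(\gamma)=\mathfrak m_xz(\gamma,\gamma^{-1}x)$. Expanding $\delta z$ gives, respectively,
\[
(z-\delta h)(\gamma)=\mathfrak m_x\,\delta z(\gamma,\gamma^{-1}x),\qquad
(\delta h-z)(\gamma,\gamma')=\mathfrak m_x\,\delta z\bigl(\gamma,\gamma',(\gamma\gamma')^{-1}x\bigr).\qedhere
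\]
\end{proof}

\section{From the Cochain Estimate to Stability}\label{sec-stability}
This section reduces Theorem~\ref{main} to Theorem~\ref{estimate}. It uses nothing about lattices.

\begin{proposition}\label{reduction}
Suppose that $\Gamma$ satisfies the conclusion of Theorem~\ref{estimate} with constant $C$. Then $\Ha^2(\Gamma,\W)=0$. Moreover, there is $\epsilon_0=\epsilon_0(C)>0$ such that every map of defect $\epsilon\le\epsilon_0$ from $\Gamma$ to a member of $\mathfrak U$ is within $10\epsilon$ of a homomorphism.
\end{proposition}
\begin{proof}
Let $(c_n)$ be a bounded sequence of $2$-cochains with $\lim_\U\|\delta c_n\|=0$. The estimate gives a bounded sequence $(b_n)$ with $\lim_\U\|c_n-\delta b_n\|=0$. This is the first assertion.

Now let $\phi:\Gamma\to U(n)$ have defect $\epsilon\le1$, and put $\pi=\Ad\phi$ on $W=\mathfrak u(n)$. We write $O(\epsilon^2)$ for a matrix of norm at most $\epsilon^2$ times a constant depending only on $C$. Set
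\[z(\gamma,\gamma')=\phi(\gamma)\phi(\gamma')\phi(\gamma\gamma')^{-1},\qquad c=\tfrac12(z-z^*).\]
Then $\|c\|\le\epsilon$ and $z=1+c-\frac12(z-1)(z-1)^*=1+c+O(\epsilon^2)$. Substitute this in the identity
\[z(\gamma_0,\gamma_1)\,z(\gamma_0\gamma_1,\gamma_2)=\phi(\gamma_0)z(\gamma_1,\gamma_2)\phi(\gamma_0)^{-1}\,z(\gamma_0,\gamma_1\gamma_2).\]
Submultiplicativity gives $\delta c=O(\epsilon^2)$. So there is $b:\Gamma\to\mathfrak u(n)$ with $\|b\|\le5\epsilon$ and $c-\delta b=O(\epsilon^2)$. The unitary map $\phi'=e^{-b}\phi$ is within $5\epsilon$ of $\phi$, because $1-e^{-b}=\int_0^1e^{-tb}b\,dt$. Furthermore,
\[
\phi'(\gamma)\phi'(\gamma')\phi'(\gamma\gamma')^{-1}=e^{-b(\gamma)}e^{-\pi(\gamma)b(\gamma')}z(\gamma,\gamma')e^{b(\gamma\gamma')}=1+(c-\delta b)(\gamma,\gamma')+O(\epsilon^2).
\]
Hence $\phi'$ has defect at most $\epsilon/2$ once $\epsilon\le\epsilon_0(C)$. Repeating the construction gives maps converging to a homomorphism, at distance at most $5\epsilon(1+\frac12+\cdots)=10\epsilon$ from $\phi$.
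\end{proof}

\section{Cross-Ratios on the Boundary}\label{sec-cross}
We now show that a function on $B^2$ which is almost equivariant modulo functions of one variable is close to a sum of functions of one variable.

Throughout the section, $\Gamma$ is a lattice in $G$, the space $W$ is finite-dimensional, and $\pi$ is any map from $\Gamma$ to the linear isometries of $W$. We fix $\theta\ge0$ and a Borel function $f:B^2\to W$, bounded everywhere by $\|f\|<\infty$. We assume that for each $\gamma\in\Gamma$ there are Borel functions $u_\gamma,v_\gamma:B\to W$ with
\begin{equation}\label{equiv}
|f(\gamma\xi,\gamma\eta)-\pi(\gamma)f(\xi,\eta)-u_\gamma(\xi)-v_\gamma(\eta)|\le\theta\quad\text{for almost every }(\xi,\eta).
\end{equation}
We write $X\lesssim\theta$ if $X$ is at most $\theta$ times a constant depending only on $G$. The cross-ratio of four points of $B$ will be regarded as a function on $G$:
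\[
[\xi,\xi';\eta,\eta'](g)=f(g\xi,g\eta)-f(g\xi',g\eta)-f(g\xi,g\eta')+f(g\xi',g\eta').
\]

\subsection{A Quantitative Mautner Lemma}
\begin{lemma}\label{mautner}
Let $a\in\hG$ normalize a subgroup $N\le\hG$, with $a^{-j}na^j\to1$ for all $n\in N$. Let $\Phi:G\to W$ be a bounded Borel function with $\Phi(ga)=\Phi(g)$, and let $\tau\ge0$. Suppose that for each $\gamma\in\Gamma$ there is a right $N$-invariant function $w_\gamma:G\to W$ such that
\[|\Phi(\gamma g)-\pi(\gamma)\Phi(g)-w_\gamma(g)|\le\tau\quad\text{for almost every }g.\]
Then $\|\Phi(\cdot\,n)-\Phi\|\le2\tau$ for every $n\in N$.
\end{lemma}
\begin{proof}
Put $\Delta_n(g)=|\Phi(gn)-\Phi(g)|$. Comparing the hypothesis at $g$ and at $gn$ gives $\Delta_n(\gamma g)\le\Delta_n(g)+2\tau$ almost everywhere. So the left $\Gamma$-invariant function
\[E_n(g)=\max\Bigl(0,\ \sup_{\gamma\in\Gamma}\Delta_n(\gamma g)-2\tau\Bigr)\]
satisfies $E_n\le\Delta_n$ almost everywhere. Let $n_j=a^{-j}na^j$. The $a$-invariance of $\Phi$ gives $\Delta_n(g)=\Delta_{n_j}(ga^j)$, and hence $E_n(g)=E_{n_j}(ga^j)$. If $D\subset G$ is a Borel fundamental domain for $\Gamma$, then
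\[\int_{\Gamma\backslash G}E_n=\int_{\Gamma\backslash G}E_{n_j}\le\int_D|\Phi(gn_j)-\Phi(g)|\,dg.\]
The right side tends to $0$, since $\Phi$ is bounded, $D$ has finite measure, and translation is continuous in $L^1_{\rm loc}(G,W)$. Thus $E_n=0$ almost everywhere.
\end{proof}

\begin{proposition}\label{invariance}
Let $Q\supseteq P$ be a parabolic subgroup, proper in every factor. Let $\xi,\xi'\in Q\xi_0$, and let $\eta,\eta'$ be opposite to both $\xi$ and $\xi'$. Then $R=[\xi,\xi';\eta,\eta']$ satisfies $\|R(\cdot\,x)-R\|\lesssim\theta$ for every $x\in\hG$.
\end{proposition}
\begin{proof}
Take $N,N^-,L,a$ as in (F3). Both $N$ and $a$ fix $Q\xi_0=L\xi_0$ pointwise, and $a$ also fixes $L\eta_0$ pointwise. For $\zeta$ opposite to $\xi$ and $\xi'$, put $\Phi_\zeta(g)=f(g\xi,g\zeta)-f(g\xi',g\zeta)$, so that $R=\Phi_\eta-\Phi_{\eta'}$. By (F1) and (F2), for almost every $g$ we may apply \eqref{equiv} at $(g\xi,g\zeta)$ and at $(g\xi',g\zeta)$. The terms $v_\gamma(g\zeta)$ cancel, leaving
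\begin{equation}\label{Phi}
|\Phi_\zeta(\gamma g)-\pi(\gamma)\Phi_\zeta(g)-w_\gamma(g)|\le2\theta,\qquad w_\gamma(g)=u_\gamma(g\xi)-u_\gamma(g\xi').
\end{equation}
The function $w_\gamma$ is right $N$-invariant and does not depend on $\zeta$.

An element of $\hG$ carrying $(\xi_0,\eta_0)$ to $(\xi,\eta)$ lies in $Q=NL$. So $\eta=n\zeta$ with $n\in N$ and $\zeta\in L\eta_0$. Since $n$ fixes $\xi$ and $\xi'$, the point $\zeta$ is opposite to both, and $\Phi_\eta=\Phi_\zeta(\cdot\,n)$. The function $\Phi_\zeta$ is right $a$-invariant, so Lemma~\ref{mautner} gives $\|\Phi_\eta-\Phi_\zeta\|\le4\theta$. Choose $\zeta'$ for $\eta'$ in the same way. Then $R$ is within $8\theta$ of the right $a$-invariant function $R_0=\Phi_\zeta-\Phi_{\zeta'}$.

By \eqref{Phi}, $|R_0(\gamma g)-\pi(\gamma)R_0(g)|\le4\theta$ almost everywhere. The term $w_\gamma$ has now disappeared, so Lemma~\ref{mautner} applies to $R_0$ both with $(a,N)$ and with $(a^{-1},N^-)$. Thus right translation by an element of $N\cup N^-$ moves $R_0$ by at most $8\theta$. Lemma~\ref{bddgen} finishes the proof.
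\end{proof}

\subsection{The Role of the \half}
In the next lemma, $\delta$ is the differential for the trivial action of $Q$ on $W$. The passage from the Hausdorff condition to an inequality goes back to Matsumoto and Morita \cite{MM}.

\begin{lemma}\label{scalar}
Let $Q\supseteq P$ be a parabolic subgroup with the \half. There is a constant $A=A(Q)$ such that $\osc c\le14A\|\delta c\|$ for every bounded Borel function $c:Q^2\to W$ satisfying
\[c(ps,tp')=c(s,t)\qquad(p\in P,\ p'\in Q\cap P^-).\]
\end{lemma}
\begin{proof}
By composing with a countable norming family of functionals, we may assume $W=\R$. By (F5), the map $\delta:L^\infty(Q^2)\to L^\infty(Q^3)$ has closed range and has kernel $\delta L^\infty(Q)$. The open mapping theorem gives $A=A(Q)$ and $\beta\in L^\infty(Q)$ with $\|c-\delta\beta\|\le\kappa$, where $\kappa=A\|\delta c\|$.

For $p\in P$, put $\beta_p=\beta(p\,\cdot)-\beta$. Then
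\[|\beta_p(s)-\beta_p(st)|=|\delta\beta(ps,t)-\delta\beta(s,t)|\le2\kappa\]
for almost every $(s,t)$, so $\osc\beta_p\le2\kappa$. As $\beta(p\,\cdot)$ and $\beta$ have the same essential supremum, $0$ lies between the essential infimum and supremum of $\beta_p$. Therefore $\|\beta_p\|\le2\kappa$.

The same argument applies on the right, so $\|\beta(p\cdot p')-\beta\|\le4\kappa$ for all $p\in P$ and $p'\in Q\cap P^-$. By (F1), the group $P\times(Q\cap P^-)$ has a conull orbit in $Q$. Fubini's theorem and (F2) now give $\osc\beta\le4\kappa$. Hence $\osc c\le3\osc\beta+2\kappa\le14\kappa$.
\end{proof}

\subsection{Separation of Variables}
\begin{theorem}\label{separation}
If $G$ has \PQ\ and $f$ satisfies \eqref{equiv}, there are $u,v\in L^\infty(B,W)$ with $\|u\|\le\|f\|$ and $|f(\xi,\eta)-u(\xi)-v(\eta)|\lesssim\theta$ almost everywhere.
\end{theorem}
\begin{proof}
Take $P$ to be the minimal parabolic subgroup in \PQ, and let $Q$ be one of the generating parabolic subgroups. For $g\in G$, define $c_g:Q^2\to W$ by
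\[c_g(s,t)=[\xi_0,s^{-1}\xi_0;\,t\eta_0,\eta_0](g).\]
This function has the invariance required in Lemma~\ref{scalar}. Given $r,s,t\in Q$, put $R=[\xi_0,r^{-1}\xi_0;\,st\eta_0,s\eta_0]$. Cancelling equal terms, we find
\[c_g(r,st)-c_g(r,s)=R(g),\qquad c_g(rs,t)-c_g(s,t)=R(gs^{-1}).\]
Consequently,
\[\delta c_g(r,s,t)=R(g)-R(gs^{-1}).\]
By (F1), the elements $s,st,rs,rst$ lie in $PP^-$ for almost every $(r,s,t)$. In that case $st\eta_0$ and $s\eta_0$ are opposite to both $\xi_0$ and $r^{-1}\xi_0$, and Proposition~\ref{invariance} applies to $R$. By Fubini's theorem, $\|\delta c_g\|\lesssim\theta$ for almost every $g$. Lemma~\ref{scalar} then gives $\osc c_g\lesssim\theta$ for almost every $g$.

Define $\Psi(g,\eta,\eta')=f(g\xi_0,\eta)-f(g\xi_0,\eta')$ on $G\times B^2$. For $x\in\hG$, let $\lambda(x)$ be the essential supremum of $|\Psi(gx,\eta,\eta')-\Psi(g,\eta,\eta')|$. Then $\lambda(xy)\le\lambda(x)+\lambda(y)$. We have
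\[c_g(s,t)-c_g(s,t')=\Psi(g,gt\eta_0,gt'\eta_0)-\Psi(gs^{-1},gt\eta_0,gt'\eta_0).\]
Since $Q\eta_0$ is conull in $B$, the bound on $\osc c_g$ and (F2) show that $\lambda\lesssim\theta$ on a conull subset of $Q$. Every element of $Q$ is a product of two elements of that subset, so $\lambda\lesssim\theta$ on all of $Q$. By bounded generation, $\lambda\lesssim\theta$ on $\hG$.

By Fubini's theorem, we can therefore fix $g$ and $\eta'$ such that
\[|f(gx\xi_0,\eta)-f(gx\xi_0,\eta')-\Psi(g,\eta,\eta')|\lesssim\theta\]
for almost every $(x,\eta)\in\hG\times B$. By (F2), the functions $u=f(\cdot,\eta')$ and $v=\Psi(g,\cdot,\eta')$ are as required.
\end{proof}

\section{Vanishing and Stability for Lattices}
We first assemble the proof of the main theorems, and then determine groups to which they apply.

\subsection{Proof of the Main Theorems}\label{ssec-proof}
\begin{proof}[Proof of Theorem~\ref{estimate}]
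Put $\theta=\|\delta c\|+\epsilon\|c\|$, and identify $W$ with the constant functions in $L^\infty(B,W)$. Lemma~\ref{average} gives $h:\Gamma\to L^\infty(B,W)$ with $\|h\|\le\|c\|$ and $\|c-\delta h\|\le\theta$.

Let the subscripts $1$ and $2$ denote pullback under the two projections $B^2\to B$. Since $c_1=c_2$, we have $\|\delta(h_1-h_2)\|\le2\theta$. A second application of Lemma~\ref{average} gives $f\in L^\infty(B^2,W)$ with
\begin{equation}\label{f}
\|f\|\le2\|c\|,\qquad\|h_1-h_2-\delta f\|\le2\theta.
\end{equation}
Evaluated at $\gamma$ and at the point $(\gamma\xi,\gamma\eta)$, the second inequality reads
\[|f(\gamma\xi,\gamma\eta)-\pi(\gamma)f(\xi,\eta)+h(\gamma)(\gamma\xi)-h(\gamma)(\gamma\eta)|\le2\theta.\]
For Borel representatives, this is \eqref{equiv} with $2\theta$ in place of $\theta$. Theorem~\ref{separation} provides $u,v$ with $\|u\|\le2\|c\|$ and $\|f-u_1-v_2\|\lesssim\theta$. Substituting in \eqref{f} gives
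\[\|(h-\delta u)_1-(h+\delta v)_2\|\lesssim\theta.\]
The two terms depend on different variables, so each function $(h-\delta u)(\gamma)$ on $B$ has oscillation $\lesssim\theta$. Let $b(\gamma)\in W$ be one of its essential values. Then $\|b\|\le\|h\|+2\|u\|\le5\|c\|$ and $\|h-\delta u-b\|\lesssim\theta$. Finally,
\[c-\delta b=(c-\delta h)+\delta\delta u+\delta(h-\delta u-b).\]
Each of the three terms has norm $\lesssim\theta$, the middle one by \eqref{dd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\PQQ\ is a special case of \PQ. Apply Theorem~\ref{estimate} and Proposition~\ref{reduction}.
\end{proof}

\begin{remark}\label{rem-factors}
The hypothesis may also be imposed factor by factor, as in the introduction of \cite{GLMR}. Indeed, if each factor has \PQ, then so does $G$: multiply each of the given parabolic subgroups of a factor by the minimal parabolic subgroups of the other factors. The \half\ is preserved, because dividing by a closed amenable normal subgroup does not change $\Hb^\bullet(\cdot,\R)$ or its seminorm \cite[8.5.2]{Mon01}.
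\end{remark}

\subsection{Groups with \texorpdfstring{\PQ}{Property-G(Q)}}\label{ssec-groups}
Corollary~\ref{nonhermitian} follows from Theorem~\ref{estimate}, Proposition~\ref{reduction}, Remark~\ref{rem-factors} and the next statement.

\begin{proposition}\label{groups}
Suppose that $G$ has a single factor, of rank at least $2$, which is not a real group of Hermitian type. Then $G$ has \PQ.
\end{proposition}
\begin{proof}
For a simple root $\alpha$, let $Q_\alpha\supset P$ be the corresponding parabolic subgroup of semisimple rank one. These subgroups are proper, and they boundedly generate $\hG$ by the Bruhat decomposition. We check the \half.

Over a non-archimedean local field, the real continuous bounded cohomology of every algebraic group vanishes in positive degrees \cite[Theorem~A]{Mon24}. (The rank one case, which is the relevant one here, is due to Bucher and Monod \cite{BuM}.) So we may regard $\hG$ as a real Lie group.

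Then $Y=Q_\alpha/P$ is the boundary of a rank one symmetric space. We write $Y=U\cup\{\infty\}$ with $U=\exp(\mathfrak g_\alpha+\mathfrak g_{2\alpha})$. Here $U$ acts by translations and $Z=P\cap P^-$ acts by conjugation. Let $m_\alpha=\dim\mathfrak g_\alpha$. By the classification \cite[Chapter~X, Table~VI]{Hel}, a simple group is Hermitian exactly when its restricted root system has type $C_r$ or $BC_r$ and its longest roots have multiplicity one. Also, $m_{2\alpha}=7$ occurs only in rank one. Three cases remain, and in each of them every $y\in U$ is conjugate to $y^{-1}$ under $Z$.
\begin{itemize}
\item If $m_{2\alpha}=0$ and $m_\alpha\ge2$, then $Z$ induces all rotations of $U=\R^{m_\alpha}$.
\item If $m_{2\alpha}=0$ and $m_\alpha=1$, then $\alpha$ is not a long root of a system $C_r$. Hence $\langle\alpha,\beta^\vee\rangle$ is odd for some root $\beta$, and $\beta^\vee(-1)\in Z$ acts on $U=\R$ by $-1$.
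\item If $m_{2\alpha}=3$, then $U=\mathbf H^l\times\operatorname{Im}\mathbf H$ is a quaternionic Heisenberg group. The group $Z$ induces the maps $(w,t)\mapsto(Twq^{-1},qtq^{-1})$ for $T\in Sp(l)$ and $q\in Sp(1)$. Choosing first $q$ and then $T$, we can send a given $(w,t)$ to $(-w,-t)$.
\end{itemize}
Every triple of distinct points of $Y$ is $Q_\alpha$-equivalent to some $(\infty,1,y)$. A translation takes this to $(\infty,y^{-1},1)$, and an element of $Z$ then takes it to $(\infty,y,1)$. So every invariant alternating function on $Y^3$ vanishes. Since $P$ is amenable, the complex $L^\infty_{\rm alt}(Y^{\bullet+1})^{Q_\alpha}$ computes $\Hb^\bullet(Q_\alpha,\R)$ isometrically \cite[7.5.3]{Mon01}. Its term of degree $2$ is zero, so $\Hb^2$ vanishes and $\Hb^3$ is Hausdorff.
\end{proof}

In rank two there are just two subgroups $Q_\alpha$. Thus $SL_3(\R)$ and the split real group $G_2$ do have \PQQ, although \cite{GLMR} lists them as exceptions. The reason is that the Levi subgroups are $GL_2(\R)$, and elements of negative determinant reverse the sign of the Euler class of $SL_2(\R)$.

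\begin{remark}\label{rem-hermitian}
Hermitian factors cannot be allowed in the vanishing statement. Suppose that $G$ has such a factor, and that $\Gamma$ projects into its identity component. The bounded K\"ahler class is non-zero in $\Hb^2(\Gamma,\R)$, since restriction to a lattice is injective \cite[\S8.6]{Mon01}. Let $c$ represent it, and let all $\phi_n:\Gamma\to U(1)$ be trivial. The constant sequence $(c)$ is then non-zero in $\Ha^2(\Gamma,\W)$, for otherwise a pointwise ultralimit of approximate primitives would be a bounded primitive of $c$.

This also explains why parabolic subgroups must be taken in $\hG$. Both maximal parabolic subgroups of the Hermitian group $SO(2,3)$ are extensions of $PGL_2(\R)$ by an amenable group. They have the \half, by triple transitivity on the circle as above. Nevertheless, vanishing fails for lattices in the identity component of $SO(2,3)$.
\end{remark}

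\section{Conclusions and Discussion}\label{sec-conclusions}
We end with three comments on the scope of the method.
\begin{itemize}
\item \textbf{Uniformity.} The threshold $\epsilon_0$ depends only on $G$, and the distance to a homomorphism is at most $10\epsilon$. Neither cocompactness nor irreducibility of $\Gamma$ plays any role.
\item \textbf{Finite dimension.} The essential use of $\dim W<\infty$ is the continuity of translations in Lemma~\ref{mautner}. No rate of convergence is needed there, which is why the dimension does not enter the constants. Some such restriction is necessary, since a group with a non-abelian free subgroup is not stable on infinite-dimensional Hilbert spaces \cite{BOT}.
\item \textbf{Remaining cases.} We have not treated irreducible lattices in products with rank one factors. For Hermitian factors, Remark~\ref{rem-hermitian} rules out the vanishing of $\Ha^2$ in general, but it does not decide whether the lattices are stable.
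\end{itemize}

\begin{thebibliography}{99}
\bibitem{BF} U.~Bader and A.~Furman, \emph{Boundaries, rigidity of representations, and Lyapunov exponents}, Proceedings of the ICM (Seoul, 2014); arXiv:1404.5107.
\bibitem{BT} A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965).
\bibitem{BuM} M.~Bucher and N.~Monod, \emph{The bounded cohomology of $SL_2$ over local fields and $S$-integers}, arXiv:1609.05013.
\bibitem{BM99} M.~Burger and N.~Monod, \emph{Bounded cohomology of lattices in higher rank Lie groups}, J. Eur. Math. Soc. \textbf{1} (1999).
\bibitem{BM02} M.~Burger and N.~Monod, \emph{Continuous bounded cohomology and applications to rigidity theory}, Geom. Funct. Anal. \textbf{12} (2002).
\bibitem{BOT} M.~Burger, N.~Ozawa and A.~Thom, \emph{On Ulam stability}, Israel J. Math. \textbf{193} (2013).
\bibitem{CRH} P.~D.~Carrasco and F.~Rodriguez-Hertz, \emph{Thermodynamic formalism for quasimorphisms: lattices in higher rank semisimple Lie groups}, arXiv:2603.28535.
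\bibitem{DGLT} M.~De~Chiffre, L.~Glebsky, A.~Lubotzky and A.~Thom, \emph{Stability, cohomology vanishing, and nonapproximable groups}, Forum Math. Sigma \textbf{8} (2020).
\bibitem{GLMR} L.~Glebsky, A.~Lubotzky, N.~Monod and B.~Rangarajan, \emph{Asymptotic cohomology and uniform stability for lattices in semisimple groups}, arXiv:2301.00476.
\bibitem{Hel} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.
\bibitem{Kaz} D.~Kazhdan, \emph{On $\epsilon$-representations}, Israel J. Math. \textbf{43} (1982).
\bibitem{Mar} G.~A.~Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.
\bibitem{MM} S.~Matsumoto and S.~Morita, \emph{Bounded cohomology of certain groups of homeomorphisms}, Proc. Amer. Math. Soc. \textbf{94} (1985).
\bibitem{Mon01} N.~Monod, \emph{Continuous Bounded Cohomology of Locally Compact Groups}, Lecture Notes in Math. 1758, Springer, 2001.
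\bibitem{Mon24} N.~Monod, \emph{Flatmates and the bounded cohomology of algebraic groups}, arXiv:2407.01709.
\bibitem{MS} N.~Monod and Y.~Shalom, \emph{Cocycle superrigidity and bounded cohomology for negatively curved spaces}, J. Differential Geom. \textbf{67} (2004).
\bibitem{Zim} R.~J.~Zimmer, \emph{Ergodic Theory and Semisimple Groups}, Birkh\"auser, 1984.
\end{thebibliography}
\end{document}
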